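\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\cross}{cr}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Seq}{Seq}
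\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\BMod}{BiMod}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\PrS}{\mathscr{P}\mathrm{r}^{\mathrm{Sym}}_{\mathrm{St},\geq 1}}
\newcommand{\Mor}{\mathscr{M}\mathrm{or}}
\newcommand{\mlin}{P_{\vec 1}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{On the chain rule for non-finitary functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
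We determine which functors satisfy the chain rule
\[
\partial_*(FG)\simeq \partial_*F\circ_{\partial_*\id}\partial_*G
\]
for Goodwillie derivatives. Blans and Blom proved this formula for reduced finitary functors between differentiable $\infty$-categories, and an example of Kuhn shows that the finitary hypothesis cannot be deleted in general. We show that it can be deleted for $v_n$-periodic $\infty$-categories with $1\le n<\infty$, such as $T(n)$-local spectra and $v_n$-periodic spaces. In general, we prove that $F$ satisfies the chain rule for every $G$ if and only if its multilinearized cross-effects commute with linearization. We make this condition explicit in the $\ZZ$-linear case and in the case of bounded chromatic height.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Goodwillie derivatives \cite{Goo03} of a composite $\sC\xrightarrow{G}\sD\xrightarrow{F}\sE$ of reduced functors are described by the \emph{chain rule}
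\[
\partial_*(FG)\simeq \partial_*F\circ_{\partial_*\id_\sD}\partial_*G .
\]
For pointed spaces and spectra this is a theorem of Arone and Ching \cite{AC11}. Blans and Blom \cite{BB24} proved it for all \emph{differentiable} $\infty$-categories, meaning pointed presentable ones in which filtered colimits are left exact. This settled a conjecture of Lurie. Their theorem applies to functors that preserve filtered colimits, or at least sequential ones.

Some hypothesis of this kind is needed. Kuhn \cite[Example 7.4]{Kuh07} observed that if $F$ is a Bousfield localization of spectra and $G(X)=(X\otimes X)_{h\Sigma_2}$, then $\partial_1(FG)$ can be non-zero although $\partial_1G=0$. On the other hand, the hypothesis excludes many natural constructions, among them infinite products, totalizations and mapping objects.

In this paper we find the exact hypothesis, and it turns out to be sensitive to chromatic height. Fix a prime $p$. We call a stable $\infty$-category \emph{$T(n)$-local} if its mapping spectra are $T(n)$-local. We call an $\infty$-category with finite limits \emph{$v_n$-periodic} if it admits a conservative left exact functor to a $T(n)$-local stable $\infty$-category. Examples are $\Sp_{T(n)}$ and $\Sp_{K(n)}$, algebras over an operad in either of these, and the $\infty$-category of $v_n$-periodic spaces \cite{Heu21}. For such $\infty$-categories no continuity is required at all.

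\begin{introtheorem}\label{thm:periodic}
Let $1\le n<\infty$ and let $\sC$, $\sD$ and $\sE$ be $v_n$-periodic differentiable $\infty$-categories. Then
\begin{enumerate}[\upshape(1)]
\item the derivatives of every reduced functor $F\colon\sD\to\sE$, finitary or not, naturally form a $(\partial_*\id_\sE,\partial_*\id_\sD)$-bimodule; and
\item for all reduced functors $\sC\xrightarrow{G}\sD\xrightarrow{F}\sE$ there is a natural equivalence
\[
\partial_*(FG)\simeq\partial_*F\circ_{\partial_*\id_\sD}\partial_*G
\]
of $(\partial_*\id_\sE,\partial_*\id_\sC)$-bimodules.
\end{enumerate}
\end{introtheorem}

\begin{remark*}
If derivatives are taken at the appropriate base points, then the words ``pointed'' and ``reduced'' can be removed as well. See Corollary~\ref{cor:basepoints}.
\end{remark*}

\subsection{Main results}

Theorem~\ref{thm:periodic} follows from a criterion that is valid in any category (from now on we omit the prefix $\infty$). As in \cite{BB24}, a category is \emph{quasi-differentiable} if it is pointed, has finite limits and countable colimits, and its sequential colimits are left exact. A functor is \emph{quasi-finitary} if it preserves sequential colimits.

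Any reduced functor $F\colon\sD\to\sE$ between such categories has multilinearized cross-effects $\mlin\cross_nF$. These lift to symmetric multilinear functors
\[
d_nF\colon \sD^{\times n}\longrightarrow\Sp(\sE),
\]
which we call the \emph{differentials} of $F$. They classify the layers of the Goodwillie tower. If $\sD$ is stable, then they are the derivatives $\partial_nF$. In general, the derivatives should be functors $\partial_nF\colon\Sp(\sD)^{\times n}\to\Sp(\sE)$, exact in each variable, with $d_nF\simeq\partial_nF\circ(\Sigma^\infty)^{\times n}$. For non-finitary $F$, the existence of such a factorization is part of the problem. Write $\sF$ for the category of finite pointed spaces.

\begin{definition*}
A reduced functor $L\colon\sD\to\sE$ \emph{preserves linearizations} if the map
\[
P_1(LH)\longrightarrow P_1(L\circ P_1H)
\]
is an equivalence for every reduced $H\colon\sF\to\sD$. A reduced functor $F\colon \sD\to\sE$ is \emph{tame} if each $\mlin\cross_nF$ preserves linearizations in each variable separately.
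\end{definition*}

We will see that the differentials $d_*G$ of an arbitrary reduced functor $G\colon\sC\to\sD$ form a left $\partial_*\id_\sD$-module. The right-hand side of the chain rule therefore makes sense as soon as the outer functor provides a right module.

\begin{introtheorem}\label{thm:tame}
For a reduced functor $F\colon\sD\to\sE$ between quasi-differentiable categories, the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $F$ is tame.
\item There is a right $\partial_*\id_\sD$-module $\partial_*F$, consisting of symmetric functors $\Sp(\sD)^{\times n}\to\Sp(\sE)$ exact in each variable, such that for every quasi-differentiable $\sC$ there is an equivalence
\[
d_*(FG)\simeq\partial_*F\circ_{\partial_*\id_\sD}d_*G,
\]
natural in reduced functors $G\colon\sC\to\sD$.
\item The same holds with $G$ restricted to reduced quasi-finitary functors.
\end{enumerate}
Moreover, tame functors are closed under composition. Their derivatives are naturally bimodules, and for tame $F$ and $G$ the chain rule holds as an equivalence of bimodules. Quasi-finitary functors are tame, and for them the bimodule is that of \cite{BB24}.
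\end{introtheorem}

In fact, the derivatives form a strong functor from the $2$-category of tame functors to a Morita $2$-category (Corollary~\ref{cor:morita}).

To prove Theorem~\ref{thm:tame} we extend $F$ and $G$ to ind-objects, where they become quasi-finitary and \cite{BB24} applies. This formally gives a chain rule for all functors, but over an algebra different from $\partial_*\id_\sD$. We then show that the resulting bimodule descends to $\partial_*\id_\sD$ precisely when $F$ is tame. For Theorem~\ref{thm:periodic}, we use a $v_n$-self map of a finite complex $V$ to factor the coevaluation $H(K)\to H(V\wedge K)^V$ through $P_1H(K)$. This forces every reduced functor between $v_n$-periodic categories to be tame.

Our next result identifies the tame functors in two further settings.

\begin{introtheorem}\label{thm:explicit}
Let $F\colon\sD\to\sE$ be a reduced functor between differentiable categories.
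\begin{enumerate}[\upshape(1)]
\item Suppose that $\Sp(\sD)$ is $\ZZ$-linear. Then $F$ is tame if and only if every $P_nF$ preserves sequential colimits.
\item Suppose that the mapping spectra of $\Sp(\sD)$ are $L_h^f$-local for some $h<\infty$. Then $F$ is tame if and only if every $d_nF$ is of the form $\partial_nF\circ(\Sigma^\infty)^{\times n}$, where $\partial_nF$ is in each variable exact and preserves both $C_p$-homotopy orbits and countable sums of rational objects.
\end{enumerate}
\end{introtheorem}

Thus, for stable categories of bounded height, the only obstructions to the chain rule are a rational one and the one visible in Kuhn's example. Finally, Theorem~\ref{thm:periodic} is optimal among localizations of spectra at a ring.

\begin{introtheorem}\label{thm:localizations}
Let $R$ be a non-zero $p$-local homotopy ring spectrum. Every reduced endofunctor of $\Sp_R$ is tame if and only if $\Sp_{K(n)}\subseteq\Sp_R\subseteq\Sp_{T(n)}$ for some $1\le n<\infty$.
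\end{introtheorem}

Theorem~\ref{thm:tame} applies to $\sD=\Sp$, but Theorem~\ref{thm:explicit} does not. In that case we do not know a description of the tame functors that is simpler than the definition. The conclusion of Theorem~\ref{thm:explicit}(1) is false there (Example~\ref{ex:spectra}).

\subsection{Applications}

Excisive approximations are built from sequential colimits, so in general they commute only with finite limits. For functors with values in a presentable $T(n)$-local category, $n\geq1$, we show that they commute with \emph{all} limits (Corollary~\ref{cor:limits}). Theorem~\ref{thm:periodic} also shows that the derivatives of any reduced monad on a $v_n$-periodic differentiable category form an algebra for the composition product.

\subsection{Related work}

The theorem of Blans and Blom is an input to our proof, and we do not reprove it. Its further developments in \cite{BB26,BH26} concern finitary functors. In the earlier chain rules of Ching \cite{Chi10} and Arone--Ching \cite{AC11}, and in Lurie's first-order chain rule \cite[Theorem 6.2.1.22]{HA}, the essential continuity hypothesis is already the one on the outer functor. Chain rules at general base points go back to Klein--Rognes \cite{KR02} and Ching \cite{Chi10}.

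Our use of a self-map is modelled on the construction of the Bousfield--Kuhn functor \cite{Bou01}. That functor underlies Kuhn's theorem on telescopic Tate vanishing \cite{Kuh04} and its short proof by Clausen and Mathew \cite{CM17}. The relation between Tate constructions and linearizations of extended powers, which we use in Section~\ref{sec:recognition}, is central to \cite{Kuh04}. The closest precursor of Corollary~\ref{cor:limits} is a nilpotence lemma of Mathew \cite[Appendix B]{Heu21}, which treats sums and products of homogeneous functors by means of Tate vanishing. Theorems~\ref{thm:explicit}(2) and~\ref{thm:localizations} rely on the work of Carmeli, Schlank and Yanovski \cite{CSY21,CSY22}.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} collects facts on linearizations and symmetric sequences. We prove Theorem~\ref{thm:tame} in Section~\ref{sec:chain} and Theorem~\ref{thm:periodic} in Section~\ref{sec:periodic}. Section~\ref{sec:recognition} contains the proofs of Theorems~\ref{thm:explicit} and~\ref{thm:localizations}.

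\subsection*{Conventions}

Unless stated otherwise, $\sC$, $\sD$ and $\sE$ are quasi-differentiable, and functors are reduced in each variable. We write $K\otimes X$ and $X^K$ for tensors and cotensors by pointed spaces, and $\map(X,Y)$ for mapping spectra. When forming ind-objects we pass to a universe in which the category at hand is small. A $2$-category is an $(\infty,2)$-category. As in \cite[Appendix A]{BB24}, we pull back spaces of objects and complete $2$-categories whenever convenient; neither operation changes the mapping categories.

\section{Linearizations and symmetric sequences}\label{sec:prelim}

In this section we record the first-order facts that we need. We then place the derivatives of \cite{BB24} in a $2$-category with room for functors that do not preserve infinite colimits.

\subsection{Preliminaries on Goodwillie calculus}

Let $M\colon\sC_1\times\dots\times\sC_m\to\sD$ be reduced, where the $\sC_i$ need only be pointed with finite colimits. Its multilinearization $\mlin M$ is obtained by applying $P_1H=\colim_k\Omega^kH\Sigma^k$ in each variable. It lifts uniquely along $\Omega^\infty$ to a multilinear functor $\lin(M)$ with values in $\Sp(\sD)$. By definition $d_nF=\lin(\cross_nF)$, and we have
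\begin{equation}\label{eq:layers}
\Omega^\infty d_nF\simeq\cross_nP_nF,\qquad D_nF(X)\simeq\Omega^\infty\bigl(d_nF(X,\dots,X)_{h\Sigma_n}\bigr).
\end{equation}
None of this requires continuity \cite[\S6.1]{HA}. If $F$ is quasi-finitary, then its derivatives $\partial_nF$ exist and preserve countable colimits in each variable.

\begin{lemma}[Arone--Ching]\label{lem:AC}
Let $H\colon\sC_1\to\sD$ and $L\colon\sD\to\sE$ be reduced.
\begin{enumerate}[\upshape(1)]
\item The map $P_1(LH)\to P_1((P_1L)H)$ is an equivalence.
\item If $L$ is quasi-finitary, then $P_1(LH)\to P_1(L\circ P_1H)$ is an equivalence.
\end{enumerate}
\end{lemma}

This is the case $n=1$ of \cite[Proposition 1.3.1]{AC11} and \cite[Lemma 3.1.33]{BB24}. The proof in the latter uses no infinite colimits other than sequential ones, so it applies in our setting.

\begin{example}\label{ex:finitary}
By \eqref{eq:layers} and Lemma~\ref{lem:AC}(2), a functor $F$ is tame if every $P_nF$ is quasi-finitary. In particular, quasi-finitary functors are tame.
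\end{example}

\begin{remark}\label{rem:exact}
An exact functor $\ell$ between stable categories with countable colimits is tame if and only if it preserves linearizations. This means that it preserves the colimit of the sequence $\Omega^kH(S^k)$ for every reduced $H$ on $\sF$. By passing to the fiber of $H\to P_1H$, it suffices to check this when $P_1H=0$.
\end{remark}

\begin{lemma}\label{lem:firstorder}
Let $F\colon\sD\to\sE$ and $M_i\colon\sF^{\times m_i}\to\sD$ be reduced, and put $\Lambda=\lin(\cross_nF\circ\prod_{i=1}^nM_i)$.
\begin{enumerate}[\upshape(1)]
\item Replacing $\cross_nF$ by $\mlin\cross_nF$ does not change $\Lambda$.
\item If $F$ is quasi-finitary, then $\Lambda\simeq\partial_nF\circ\prod_i\lin(M_i)$, naturally in the $M_i$.
\item If $F$ is tame, then $M_1\to\mlin M_1$ induces an equivalence on $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), fix all variables except one variable of $M_i$ and apply Lemma~\ref{lem:AC}(1). Do this for each $i$ in turn.

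For (2), we may now replace $\cross_nF$ by $\Omega^\infty\partial_nF\circ(\Sigma^\infty)^{\times n}$. As $\partial_nF$ preserves countable colimits in each variable, we get $\Lambda\simeq\partial_nF\circ\prod_i\mlin(\Sigma^\infty M_i)$. Since $P_1\id\simeq\Omega^\infty\Sigma^\infty$, Lemma~\ref{lem:AC}(1) gives $\mlin(\Sigma^\infty M_i)\simeq\lin(M_i)$.

For (3), use (1) again and linearize the variables of $M_1$ one at a time. By the definition of tameness, each step becomes an equivalence after composing with $\mlin\cross_nF$ and linearizing that variable.
\end{proof}

\subsection{Symmetric sequences of exact functors}

Let $\PrS$ be the $2$-category constructed in \cite[\S3.2]{BB24}. Its objects are presentable stable categories. Its $1$-morphisms are sequences $\{N_n\}_{n\ge1}$ of symmetric functors that preserve colimits in each variable, and composition is given by
\[
(N\circ M)_I\simeq\bigoplus_{E\in\mathrm{Part}(I)}N_E\circ\{M_J\}_{J\in E}.
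\]
Composition preserves geometric realizations in each variable, so relative composition products are associative. We view a functor of one variable as a sequence concentrated in arity $1$.

\begin{theorem}[{\cite[Theorem 4.4.17]{BB24}}]\label{thm:BB}
There is a lax functor from the $2$-category of quasi-differentiable categories and reduced quasi-finitary functors to $\PrS$. It sends $\sD$ to $\Ind_{\omega_1}(\Sp(\sD))$ and $F$ to the colimit-preserving extension of $\partial_*F$. Thus $\sO_\sD=\partial_*\id_\sD$ is an algebra and $\partial_*F$ is a bimodule. The induced map of bimodules $\partial_*F\circ_{\sO_\sD}\partial_*G\to\partial_*(FG)$ is an equivalence.
\end{theorem}

Note that $(\sO_\sD)_1\simeq\id$. This makes the relevant bar constructions finite.

\begin{lemma}\label{lem:bar}
Let $\sO$ be an algebra in $\PrS$ with $\sO_1\simeq\id$, let $N$ be a right $\sO$-module and let $M$ be a left $\sO$-module.
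\begin{enumerate}[\upshape(1)]
\item The arity $n$ part of the bar construction $B_\bullet(N,\sO,M)$ is $(n-1)$-skeletal. Hence its realization $(N\circ_\sO M)_n$ is a finite colimit.
\item Suppose that $N_1\simeq\id$ and that $f\colon M'\to M$ is a map of left modules which is an equivalence in arities $<n$. Then $\cofib(N\circ_\sO f)_n\simeq\cofib(f_n)$. The same holds with left and right interchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $B_k(N,\sO,M)_n$ is a direct sum indexed by chains $\lambda_0\le\dots\le\lambda_k$ of partitions of $\{1,\dots,n\}$. Since $\sO_1\simeq\id$, the degenerate part is the sum over the chains with a repetition. A chain without repetition has $k\le n-1$, which proves (1).

In (2), the map $f$ is invertible on every summand except the one indexed by the constant chain at the one-block partition, where it is $f_n$. For right modules the exceptional chain is constant at the discrete partition. In both cases the cofiber is a simplicial object whose degeneracies are equivalences, so it is constant at $\cofib(f_n)$.
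\end{proof}

For small stable categories $\sA$ and $\sB$, let $\Seq(\sA,\sB)$ be the category of sequences of symmetric functors $\sA^{\times n}\to\sB$, $n\geq 1$, that are exact in each variable. This is the full subcategory of $\PrS(\Ind\sA,\Ind\sB)$ on the sequences that carry $\sA$ into $\sB$. These subcategories are closed under composition, so they form a $2$-category $\sX$. By Lemma~\ref{lem:bar}(1), they are also closed under relative composition products over algebras with $\sO_1\simeq\id$.

\begin{definition}
A \emph{marking} of $\sD$ is a full stable subcategory $\sT\subseteq\Sp(\sD)$ such that every $\partial_n\id_\sD$ carries $\sT^{\times n}$ into $\sT$. A \emph{marked functor} $(\sD,\sT)\to(\sE,\sT')$ is a quasi-finitary functor $F$ such that every $\partial_nF$ carries $\sT^{\times n}$ into $\sT'$.
\end{definition}

Marked functors are closed under composition, by Theorem~\ref{thm:BB} and Lemma~\ref{lem:bar}(1).

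\begin{proposition}\label{prop:restrict}
Restricting derivatives to the markings defines a lax functor $(\sD,\sT)\mapsto\sT$ from marked categories to $\sX$. It satisfies the chain rule of Theorem~\ref{thm:BB}.
\end{proposition}

\begin{proof}
Let $h\colon\Ind(\sT)\to\Ind_{\omega_1}(\Sp(\sD))$ be the colimit-preserving extension of the inclusion, regarded as an object of the arrow $2$-category of $\PrS$. A $1$-morphism from $h$ to another such object $h'$ is a triple $(N_0,N,h'\circ N_0\simeq N\circ h)$. Consider the locally full subcategory on the triples with $N_0\in\Seq(\sT,\sT')$.

The functor $h'\circ-$ is fully faithful on $\Seq(\sT,\sT')$. Forgetting $N_0$ therefore identifies these triples with the full subcategory of those $N$ that carry $\sT$ into $\sT'$. It follows that on marked functors, the lax functor of Theorem~\ref{thm:BB} lifts to the arrow $2$-category. We compose this lift with the source projection. Restriction preserves finite colimits, so it preserves the bar constructions by Lemma~\ref{lem:bar}(1).
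\end{proof}

Taking $\sT=\Sp(\sD)$, we can regard the algebras and bimodules of Theorem~\ref{thm:BB} as living in $\sX$.

\section{The chain rule for tame functors}\label{sec:chain}

The goal of this section is to prove Theorem~\ref{thm:tame}. We first attach a bimodule $\delta_*F$ to every reduced functor. We then show that it descends to $\sO_\sD$ exactly when $F$ is tame, and deduce the chain rule and its converse.

\subsection{Derivatives on ind-objects}

Let $\wh\sD\subseteq\Ind(\sD)$ be the full subcategory on the colimits of sequences in $\sD$. The Yoneda embedding $y\colon\sD\to\wh\sD$ preserves finite limits and finite colimits. It has a left adjoint $c$, given by $c(\colim_kyX_k)=\colim_kX_k$.

\begin{lemma}
The category $\wh\sD$ is quasi-differentiable and $c$ is left exact.
\end{lemma}

\begin{proof}
The category $\Ind(\sD)$ is pointed and compactly generated, and $\wh\sD$ is its subcategory of $\omega_1$-compact objects. So $\wh\sD$ is closed under countable colimits. Apply the same description to the category of cospans in $\Ind(\sD)$, which is the ind-completion of the category of cospans in $\sD$ \cite[Proposition 5.3.5.15]{HTT}. It shows that every cospan in $\wh\sD$ is a sequential colimit of cospans in $\sD$. Sequential colimits are left exact in both $\Ind(\sD)$ and $\sD$. Hence $\wh\sD$ is closed under pullbacks and $c$ preserves them.
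\end{proof}

We also write $c\dashv y$ for the induced adjunction between $\Sp(\wh\sD)$ and $\Sp(\sD)$. Its right adjoint is fully faithful, and $\partial_1c\simeq c$.

By restricting $\Ind(F)$, every reduced $F\colon\sD\to\sE$ gives a reduced quasi-finitary functor $\wh F\colon\wh\sD\to\wh\sE$ with $\wh Fy\simeq yF$. This construction is $2$-functorial. If $F$ is quasi-finitary, then $c\wh F\simeq Fc$.

The category $\Sp(\wh\sD)$ is too large for our purposes, since the derivatives of $\wh F$ on all of it detect every failure of $\partial_*F$ to preserve sums. We keep only the objects that come from linearizations.

\begin{definition}
For reduced $M\colon\sF^{\times m}\to\sD$ with $m\geq1$, put
\[
z(M)=\lin(yM)(S^0,\dots,S^0)\in\Sp(\wh\sD).
\]
Let $\sT(\sD)\subseteq\Sp(\wh\sD)$ be the smallest full stable subcategory containing all objects $z(M)$.
\end{definition}

Since $c$ preserves finite limits and sequential colimits, we have $cz(M)\simeq\lin(M)(S^0,\dots,S^0)$. Taking $M(K)=K\otimes X$ shows that $\Sigma^\infty yX\in\sT(\sD)$ for $X\in\sD$. Taking $M(K)=\Omega^\infty(K\otimes Y)$ shows that $yY\in\sT(\sD)$ for $Y\in\Sp(\sD)$. So $c\dashv y$ restricts to an adjunction between $\sT(\sD)$ and $\Sp(\sD)$.

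For reduced $F\colon\sD\to\sE$ we have $\cross_n\wh F\circ y^{\times n}\simeq y\circ\cross_nF$. Lemma~\ref{lem:firstorder}(2), applied to $\wh F$ and $c\wh F$, therefore gives natural equivalences
\begin{align}
\partial_n\wh F\bigl(z(M_1),\dots,z(M_n)\bigr)&\simeq z\bigl(\cross_nF\circ\textstyle\prod_iM_i\bigr),\label{eq:hat}\\
\partial_n(c\wh F)\bigl(z(M_1),\dots,z(M_n)\bigr)&\simeq\lin\bigl(\cross_nF\circ\textstyle\prod_iM_i\bigr)(S^0,\dots,S^0).\label{eq:chat}
\end{align}
By \eqref{eq:hat} and exactness, $\sT(\sD)$ is a marking of $\wh\sD$ and every $\wh F$ is a marked functor. From now on $\wh\sD$ carries this marking and $\sD$ carries the marking $\Sp(\sD)$. Proposition~\ref{prop:restrict} then provides the following in $\sX$:
\begin{itemize}
\item an algebra $\wh\sO_\sD=\partial_*\id_{\wh\sD}$ on $\sT(\sD)$;
\item an $(\sO_\sD,\wh\sO_\sD)$-bimodule $Q_\sD=\partial_*c$;
\item for every reduced $F\colon\sD\to\sE$, an $(\sO_\sE,\wh\sO_\sD)$-bimodule $\delta_*F=\partial_*(c\wh F)$.
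\end{itemize}
As $y$ preserves finite colimits, we have $\delta_nF\circ(\Sigma^\infty y)^{\times n}\simeq d_nF$. We regard $d_*F$ as a left $\sO_\sE$-module by restricting $\delta_*F$ to the stable subcategory generated by the objects $\Sigma^\infty yX$.

Since $c\colon\sT(\sD)\to\Sp(\sD)$ has a fully faithful right adjoint, the functor
\[
-\circ c\colon\Seq(\Sp(\sD),\sB)\longrightarrow\Seq(\sT(\sD),\sB)
\]
is fully faithful. Its image consists of the sequences that invert the unit $Z\to ycZ$ in each variable. We say that these \emph{factor through $c$}.

\begin{proposition}\label{prop:factor}
A reduced functor $F$ is tame if and only if $\delta_*F$ factors through $c$.
\end{proposition}

\begin{proof}
The object $z(\mlin M)$ lies in the image of $y$, and $c$ inverts the map $z(M)\to z(\mlin M)$. This map is therefore the unit at $z(M)$. By exactness and symmetry, $\delta_nF$ factors through $c$ if and only if $M_1\to\mlin M_1$ induces an equivalence on \eqref{eq:chat} for all $M_1,\dots,M_n$. If $F$ is tame, this is Lemma~\ref{lem:firstorder}(3).

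For the converse, take $M_1=H\colon\sF\to\sD$ and $M_i=-\otimes X_i$ for $i\geq2$. Put $L=(\mlin\cross_nF)(-,X_2,\dots,X_n)$. By Lemma~\ref{lem:firstorder}(1), the right-hand side of \eqref{eq:chat} is $\lin(LH)(S^0)$. A linear functor $\sF\to\Sp(\sE)$ is determined by its value at $S^0$, so $L$ preserves linearizations.
\end{proof}

\subsection{Descent of bimodules}

We next show that if the underlying sequence of a bimodule factors through $c$, then so does its module structure. We drop the subscript $\sD$.

\begin{lemma}\label{lem:free}
The inclusion $c\to Q$ of the arity $1$ part induces equivalences $\sO\circ c\to Q$ and $c\circ\wh\sO\to Q$.
\end{lemma}

\begin{proof}
We prove this before restricting to $\sT(\sD)$. The map $f\colon\sO\circ c\to Q$ of left $\sO$-modules is an equivalence in arity $1$. The right $\sO$-module $N=\partial_*\Sigma^\infty_\sD$ is the identity in arity $1$ and vanishes in higher arities. Thus the source $N\circ c$ of $N\circ_\sO f$ is concentrated in arity $1$. By Theorem~\ref{thm:BB}, its target is $\partial_*(\Sigma^\infty_\sD c)$. This is also concentrated in arity $1$, because $\Sigma^\infty_\sD c$ preserves finite colimits and has stable target. By Lemma~\ref{lem:bar}(2) and induction on the arity, $f$ is an equivalence.

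For the second map, argue in the same way with the left $\wh\sO$-module $\partial_*\Omega^\infty_{\wh\sD}$. Here $c\,\Omega^\infty_{\wh\sD}$ is linear because it preserves finite limits and has stable source.
\end{proof}

\begin{proposition}\label{prop:descent}
Let $P$ be an algebra in $\Seq(\sB,\sB)$. The functor
\[
\Phi=-\circ_\sO Q\colon\BMod_{(P,\sO)}\longrightarrow\BMod_{(P,\wh\sO)}
\]
is fully faithful. Its image consists of the bimodules whose underlying sequence factors through $c$. The underlying left $P$-module of $\Phi(N)$ is $N\circ c$.
\end{proposition}

\begin{proof}
The last claim follows from $Q\simeq\sO\circ c$. Put $\sN=\LMod_P(\Seq(\Sp(\sD),\sB))$. Via $-\circ c$, we identify $\sN$ with the category of left $P$-modules in $\Seq(\sT(\sD),\sB)$ whose underlying sequence factors through $c$. Let $\sR\subseteq\BMod_{(P,\wh\sO)}$ be the full subcategory of bimodules whose underlying left module lies in $\sN$. Then $\Phi$ is a functor $\BMod_{(P,\sO)}\to\sR$ over $\sN$.

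For $N\in\sN$, the free right module $N\circ c\circ\wh\sO$ has underlying left module $N\circ\sO\circ c$ by Lemma~\ref{lem:free}. It therefore lies in $\sR$, and so $\sR\to\sN$ has a left adjoint. This forgetful functor is conservative and creates colimits of split simplicial objects, as does $\BMod_{(P,\sO)}\to\sN$. Hence both are monadic.

The comparison map between free objects is $N\circ c\circ\wh\sO\to\Phi(N\circ\sO)\simeq N\circ Q$, which is an equivalence by Lemma~\ref{lem:free}. A functor between monadic categories over $\sN$ with this property is an equivalence \cite[Corollary 4.7.3.16]{HA}.
\end{proof}

\subsection{The chain rule}

By Propositions~\ref{prop:factor} and~\ref{prop:descent}, we can make the following definition.

\begin{definition}
For tame $F\colon\sD\to\sE$, let $\partial_*F$ be the unique $(\sO_\sE,\sO_\sD)$-bimodule with
\[
\partial_*F\circ_{\sO_\sD}Q_\sD\simeq\delta_*F.
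\]
\end{definition}

This is natural in $F$. Since $c\Sigma^\infty y\simeq\Sigma^\infty$, we have $d_nF\simeq\partial_nF\circ(\Sigma^\infty)^{\times n}$. If $F$ is quasi-finitary, then $\delta_*F\simeq\partial_*(Fc)$. The chain rule of Proposition~\ref{prop:restrict} then shows that our $\partial_*F$ is the bimodule of \cite{BB24}.

\begin{theorem}[Chain rule]\label{thm:chain}
Let $\sC\xrightarrow{G}\sD\xrightarrow{F}\sE$ be reduced functors, with $F$ tame. Then there is a natural equivalence
\[
\delta_*(FG)\simeq\partial_*F\circ_{\sO_\sD}\delta_*G
\]
of $(\sO_\sE,\wh\sO_\sC)$-bimodules, and in particular $d_*(FG)\simeq\partial_*F\circ_{\sO_\sD}d_*G$. If $G$ is tame, then so is $FG$, and
\[
\partial_*(FG)\simeq\partial_*F\circ_{\sO_\sD}\partial_*G
\]
as $(\sO_\sE,\sO_\sC)$-bimodules.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:restrict} to the composites $(c\wh F)\circ\wh G$ and $c\circ\wh G$. This gives
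\[
\delta_*(FG)\simeq\delta_*F\circ_{\wh\sO_\sD}\partial_*\wh G
\simeq\partial_*F\circ_{\sO_\sD}Q_\sD\circ_{\wh\sO_\sD}\partial_*\wh G
\simeq\partial_*F\circ_{\sO_\sD}\delta_*G .
\]
If $G$ is tame, then the right-hand side is $\Phi(\partial_*F\circ_{\sO_\sD}\partial_*G)$. Now apply Propositions~\ref{prop:factor} and~\ref{prop:descent}.
\end{proof}

The first equivalence in this proof holds for all reduced $F$ and $G$. Tameness is what allows us to replace $\wh\sO_\sD$ by $\sO_\sD$.

Recall the Morita $2$-category $\Mor(\PrS)$, whose objects are algebras and whose $1$-morphisms are bimodules. A lax functor to $\PrS$ that satisfies the chain rule refines to a strong functor to $\Mor(\PrS)$; see \cite[Proposition 4.4.6 and the proof of Theorem 4.4.7]{BB24}.

\begin{corollary}\label{cor:morita}
The assignments $\sD\mapsto\sO_\sD$ and $F\mapsto\partial_*F$ form a strong functor from the $2$-category of quasi-differentiable categories and tame functors to $\Mor(\PrS)$.
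\end{corollary}

\begin{proof}
By Proposition~\ref{prop:restrict}, the assignments $\sD\mapsto\wh\sO_\sD$ and $F\mapsto\partial_*\wh F$ form a strong functor. Regard each $Q_\sD\colon\wh\sO_\sD\to\sO_\sD$ as an object of the arrow $2$-category of $\Mor(\PrS)$. Consider the $1$-morphisms
\[
(\wh N,\;N,\;N\circ_{\sO_\sD}Q_\sD\simeq Q_\sE\circ_{\wh\sO_\sE}\wh N)
\]
for which $\wh N$ and $N$ lie in $\sX$. These are closed under composition. By Proposition~\ref{prop:descent}, forgetting $N$ is fully faithful on them, and the image contains $\partial_*\wh F$ whenever $F$ is tame. So the strong functor lifts to the arrow $2$-category, and we compose with the target projection.
\end{proof}

\subsection{Necessity of tameness}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Theorem~\ref{thm:chain} and Example~\ref{ex:finitary} give (a)$\Rightarrow$(b) and the final assertions, and (b)$\Rightarrow$(c) is clear. Assume (c), and write $N$ for the given right module.

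Fix $X_2,\dots,X_n\in\sD$. Let $\sC$ be the $n$th power of the category of countable pointed spaces, which is quasi-differentiable. Every reduced $H\colon\sF\to\sD$ extends naturally to a quasi-finitary functor on countable pointed spaces. Put $M_1=H$ and $M_j=-\otimes X_j$ for $j\ge2$, and define a quasi-finitary functor
\[
G_H\colon\sC\to\sD,\qquad G_H(K_1,\dots,K_n)=M_1(K_1)\sqcup\dots\sqcup M_n(K_n).
\]
Let $e_j\in\sC$ have $S^0$ in position $j$ and $*$ elsewhere. For any reduced functor $F'$ on $\sD$ and any non-empty $J\subseteq\{1,\dots,n\}$, the definition of the cross-effects gives
\begin{equation}\label{eq:test}
d_{|J|}(F'G_H)\bigl((e_j)_{j\in J}\bigr)\simeq\lin\bigl(\cross_{|J|}F'\circ\textstyle\prod_{j\in J}M_j\bigr)(S^0,\dots,S^0).
\end{equation}
The identity functor is tame. So by Lemma~\ref{lem:firstorder}(3), the map $H\to P_1H$ induces an equivalence on all the objects $d_{|J|}G_H((e_j)_{j\in J})$.

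The terms of the bar construction for $(N\circ_{\sO_\sD}d_*G_H)_n(e_1,\dots,e_n)$ involve $G_H$ only through these objects. Hence (c) implies that $H\to P_1H$ induces an equivalence on $d_n(FG_H)(e_1,\dots,e_n)$. By \eqref{eq:test} and Lemma~\ref{lem:firstorder}(1), this object is $\lin(LH)(S^0)$ with $L=(\mlin\cross_nF)(-,X_2,\dots,X_n)$. So $L$ preserves linearizations, and $F$ is tame.
\end{proof}

\section{Periodic categories}\label{sec:periodic}

We now show that every reduced functor between $v_n$-periodic categories is tame. The argument uses nothing about a $v_n$-self map except that it has positive degree.

\subsection{Linearization and self-maps}

\begin{theorem}\label{thm:selfmap}
Let $v\colon\Sigma^dV\to V$ be a map of finite pointed spaces with $d\geq1$. Suppose that
\begin{enumerate}[\upshape(i)]
\item $v^*\colon X^V\to X^{\Sigma^dV}$ is an equivalence for every $X\in\sD$, and
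\item the functor $V\otimes-$ is conservative on $\Sp(\sE)$.
\end{enumerate}
Then every reduced functor $\sD\to\sE$ preserves linearizations. In particular, every reduced functor $\sD\to\sE$ is tame.
\end{theorem}

For $U\in\sF$ and a reduced functor $H$ on $\sF$, put
\[
(R_UH)(K)=H(U\wedge K)^U.
\]
Let $\gamma_U\colon H\to R_UH$ be adjoint to the assembly map $U\otimes H(K)\to H(U\wedge K)$. Assembly maps are natural in $H$ and $U$, associative in $U$, and compatible with composition of functors. Put $T=R_{S^d}$ and $t=\gamma_{S^d}$. Then $P_1$ is the colimit of the sequence of endofunctors
\[
\id\xrightarrow{\;t\;}T\xrightarrow{\;tT\;}T^2\xrightarrow{\;tT^2\;}\cdots
\]
of the category of reduced functors $\sF\to\sD$. Write $\eta\colon\id\to P_1$ for the canonical map.

\begin{lemma}\label{lem:key}
If \textup{(i)} holds, then $\gamma_V\colon\id\to R_V$ factors through $\eta\colon\id\to P_1$.
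\end{lemma}

\begin{proof}
Define a natural transformation $\rho\colon R_VT\to R_V$ as the composite
\[
(R_VTH)(K)\simeq H(\Sigma^dV\wedge K)^{\Sigma^dV}\xrightarrow{H(v\wedge K)}H(V\wedge K)^{\Sigma^dV}\xrightarrow{(v^*)^{-1}}H(V\wedge K)^V .
\]
By associativity of assembly, $(\gamma_VT)\circ t\simeq\gamma_{\Sigma^dV}$. Naturality of assembly with respect to $v$ says that $H(v\wedge K)\circ\gamma_{\Sigma^dV}\simeq v^*\circ\gamma_V$. Together these give
\begin{equation}\label{eq:rho}
\rho\circ(\gamma_VT)\circ t\simeq\gamma_V .
\end{equation}

Define $a_m\colon T^m\to R_V$ recursively by $a_0=\gamma_V$ and $a_{m+1}=\rho\circ(a_mT)$. We claim that $a_{m+1}\circ(tT^m)\simeq a_m$. For $m=0$ this is \eqref{eq:rho}. For $m\geq1$, induction gives
\[
a_{m+1}\circ(tT^m)\simeq\rho\circ\bigl((a_m\circ tT^{m-1})T\bigr)\simeq\rho\circ(a_{m-1}T)=a_m .
\]
A cocone on a sequential diagram is specified by such maps and homotopies, with no further coherence. We thus obtain a map $P_1\to R_V$ extending $a_0$.
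\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selfmap}]
Let $L\colon\sD\to\sE$ be reduced. For reduced $H\colon\sF\to\sD$, put
\[
\Psi(H)=\lin(LH)(S^0)\in\Sp(\sE).
\]
We must show that $C=\cofib(\Psi(\eta_H)\colon\Psi(H)\to\Psi(P_1H))$ vanishes.

The coassembly maps $L(X^V)\to L(X)^V$ give a natural map $LR_VH\to R_V(LH)$, which carries $L\gamma_V$ to $\gamma_V$. Compose it with $R_V(LH)\to R_VP_1(LH)$. The target is linear, with lift $R_V\lin(LH)$ to $\Sp(\sE)$. Since $\lin(LH)(V)\simeq V\otimes\Psi(H)$, we obtain a natural map
\[
\Psi(R_VH)\longrightarrow(V\otimes\Psi(H))^V .
\]
By naturality of $\gamma_V$, its composite with $\Psi(\gamma_V)$ is the unit of the adjunction $V\otimes-\dashv(-)^V$ at $\Psi(H)$. By Lemma~\ref{lem:key}, this unit therefore factors, naturally in $H$, as
\[
\Psi(H)\longrightarrow\Psi(P_1H)\longrightarrow(V\otimes\Psi(H))^V .
\]

Apply this factorization to the morphism $\eta_H\colon H\to P_1H$ and take cofibers. The middle cofiber vanishes, because $P_1(\eta_H)$ is an equivalence. So the unit $C\to(V\otimes C)^V$ is null. Its adjoint is the identity of $V\otimes C$. Hence $V\otimes C=0$, and $C=0$ by (ii).
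\end{proof}

\begin{corollary}\label{cor:periodic}
If $n\ge1$ and $\sD$ and $\sE$ are $v_n$-periodic, then every reduced functor $\sD\to\sE$ is tame.
\end{corollary}

\begin{proof}
By the periodicity theorem \cite{HS98}, there is a finite $p$-torsion spectrum of type $n$ with a $v_n$-self map of positive degree. After suspending, it is realized by a map $v\colon\Sigma^dV\to V$ of finite pointed spaces. We may take $T(n)=v^{-1}\Sigma^\infty V$.

Let $\sA$ be a $T(n)$-local stable category. The cofiber of $v$ is $T(n)$-acyclic, so $v^*$ is invertible on the mapping spectra of $\sA$, and hence on its objects. If $V\otimes Y=0$ in $\sA$, then $\map(Y,Y)$ is both $T(n)$-acyclic and $T(n)$-local, so $Y=0$. Thus (i) and (ii) hold for $\sA$.

A conservative left exact functor to $\sA$ preserves cotensors by finite complexes, so it reflects (i). It induces a conservative exact functor on stabilizations, so it reflects (ii).
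\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Combine Corollary~\ref{cor:periodic} and Theorem~\ref{thm:chain}.
\end{proof}

The assertion about monads in the introduction follows from Corollary~\ref{cor:morita}. The strong functor sends a monad on $\sD$ to an algebra in $\sO_\sD$-bimodules, which has an underlying algebra.

\subsection{Limits and base points}

\begin{corollary}\label{cor:limits}
Let $\sA$ be a presentable $T(n)$-local stable category with $n\geq1$, and let $\sC$ be pointed with finite colimits. Then $d_m$ and $P_m$ commute with all small limits of reduced functors $\sC\to\sA$.
\end{corollary}

\begin{proof}
Let $I$ be a small category. The exact functor $\lim\colon\Fun(I,\sA)\to\sA$ has $T(n)$-local source and target, so it preserves linearizations. The value $P_1H(X)$ is the linearization of $K\mapsto H(K\otimes X)$ at $S^0$. Hence $P_1$, and by iteration $\mlin$, commutes with $I$-indexed limits. So do cross-effects, and therefore so does $d_m$.

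It follows that $\lim_iG_i\to\lim_iP_mG_i$ is an equivalence on $d_k$ for $k\le m$. By \eqref{eq:layers} and induction up the tower, it is an equivalence on $P_m$. Its target is $m$-excisive, which finishes the proof.
\end{proof}

For the next result, we let $\sC$, $\sD$ and $\sE$ satisfy the axioms for a quasi-differentiable category except for pointedness. For $X\in\sC$, the category $\sC_{X//X}$ of objects over and under $X$ is quasi-differentiable. Any functor $G\colon\sC\to\sD$ induces a reduced functor $G_X\colon\sC_{X//X}\to\sD_{GX//GX}$. We write $\partial_*^XG$ for its derivatives.

\begin{corollary}\label{cor:basepoints}
Suppose that $\sC$, $\sD$ and $\sE$ are $v_n$-periodic with $n\ge1$. For arbitrary functors $\sC\xrightarrow{G}\sD\xrightarrow{F}\sE$ and every $X\in\sC$, there is an equivalence of bimodules
\[
\partial^X_*(FG)\simeq\partial_*^{GX}F\circ_{\partial_*^{GX}\id_\sD}\partial^X_*G .
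\]
\end{corollary}

\begin{proof}
A conservative left exact functor $U\colon\sD\to\sA$ to a stable category induces one $\sD_{Y//Y}\to\sA_{UY//UY}\simeq\sA$. So all three double slices are $v_n$-periodic. Since $(FG)_X\simeq F_{GX}G_X$, we can apply Corollary~\ref{cor:periodic} and Theorem~\ref{thm:chain}.
\end{proof}

\section{Recognizing tame functors}\label{sec:recognition}

In this section we prove Theorems~\ref{thm:explicit} and~\ref{thm:localizations}. We first reduce to exact functors between stable categories and obtain two necessary conditions. We then show that they are sufficient in bounded height.

\subsection{Two test functors}

\begin{proposition}\label{prop:stablecriterion}
A reduced functor $F\colon\sD\to\sE$ is tame if and only if each $d_nF$ is of the form $N_n\circ(\Sigma^\infty)^{\times n}$, where $N_n\colon\Sp(\sD)^{\times n}\to\Sp(\sE)$ is exact and preserves linearizations in each variable. If $F$ is tame, one can take $N_n=\partial_nF$.
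\end{proposition}

\begin{proof}
Let $\ell\colon\Sp(\sD)\to\Sp(\sE)$ be exact and preserve linearizations. For reduced $H\colon\sF\to\sD$ we have
\[
\lin(\Omega^\infty\ell\Sigma^\infty H)\simeq\ell P_1(\Sigma^\infty H)\simeq\ell\lin(H).
\]
So $\Omega^\infty\ell\Sigma^\infty$ preserves linearizations. This proves the ``if'' direction.

Conversely, let $F$ be tame and put $\ell=\partial_nF(-,Y_2,\dots,Y_n)$. For reduced $H\colon\sF\to\Sp(\sD)$ we have
\[
z(\Omega^\infty H)\simeq\colim_ky\bigl(\Omega^kH(S^k)\bigr)
\]
in $\Sp(\wh\sD)$, and this colimit diagram lies in $\sT(\sD)$. The functor $\partial_n(c\wh F)(-,yY_2,\dots,yY_n)$ preserves sequential colimits and agrees with $\ell c$ on $\sT(\sD)$. Since $c$ also preserves the colimit, $\ell$ preserves the colimit of $\Omega^kH(S^k)$.
\end{proof}

\begin{lemma}\label{lem:tests}
Let $\ell\colon\sA\to\sB$ be an exact functor between stable categories with countable colimits, and suppose that $\ell$ preserves linearizations.
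\begin{enumerate}[\upshape(1)]
\item The functor $\ell$ preserves $C_p$-homotopy orbits.
\item If $\sA$ is $\ZZ$-linear, then $\ell$ preserves countable sums.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $Y\in\Fun(BC_p,\sA)$, put $H(K)=(Y\otimes K^{\wedge p})_{hC_p}$. Let $W$ be the reduced real regular representation of $C_p$. Then $\Omega^kH(S^k)\simeq(Y\otimes S^{kW})_{hC_p}$, with transition maps induced by the inclusions $kW\subseteq(k+1)W$. We get compatible cofiber sequences
\[
(Y\otimes S(kW)_+)_{hC_p}\longrightarrow Y_{hC_p}\longrightarrow\Omega^kH(S^k).
\]
The unit spheres $S(kW)$ are finite free $C_p$-complexes with union $EC_p$. Hence $P_1H=0$, and $\ell$ commutes with the finite colimits on the left. Applying $\ell$ and passing to the colimit gives a cofiber sequence
\[
(\ell Y)_{hC_p}\longrightarrow\ell(Y_{hC_p})\longrightarrow P_1(\ell H)(S^0)=0 .
\]

(2) Given $Y_0,Y_1,\ldots\in\sA$, put
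\[
H(K)=\bigoplus_{j\geq0}\bigl(\tau_{\le j}\widetilde C_*(K;\ZZ)\bigr)\otimes_\ZZ Y_j .
\]
The truncations are perfect complexes, so this is defined. We have $\Omega^kH(S^k)\simeq\bigoplus_{j\ge k}Y_j$. Comparison with the untruncated functor shows that the transition maps are the projections. Hence $P_1H=0$, and
\[
0=\colim_k\ell\Bigl(\bigoplus_{j\geq k}Y_j\Bigr)\simeq\cofib\Bigl(\bigoplus_j\ell Y_j\to\ell\bigl(\bigoplus_jY_j\bigr)\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(1)]
One direction is Example~\ref{ex:finitary}. Suppose that $F$ is tame. By Proposition~\ref{prop:stablecriterion} and Lemma~\ref{lem:tests}(2), each $\partial_nF$ preserves countable colimits in each variable. By \eqref{eq:layers}, the layer $D_nF$ and its homogeneous delooping $BD_nF$ are therefore quasi-finitary. The claim follows by induction from the fiber sequences $P_nF\to P_{n-1}F\to BD_nF$ of \cite[Theorem 6.1.2.4]{HA}.
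\end{proof}

\subsection{Categories of bounded height}

We recall some standard facts; see \cite[\S3]{Bou01}. The $p$-local finite localizations $L_n^f$ are smashing. The fiber $M_n^f\Sph$ of $L_n^f\Sph\to L_{n-1}^f\Sph$ has the Bousfield class of $T(n)$, where $L_{-1}^f=0$ and $T(0)=H\mathbb Q$. A $T(n)$-local spectrum is $L_h^f$-local for $h\geq n$. A spectrum that is both $T(m)$-local and $T(n)$-local for some $m\neq n$ is zero.

A $p$-local presentable stable category is $1$-semiadditive if and only if the Tate construction $(-)^{tC_p}$ vanishes on it \cite[Proposition 4.4.16]{HL13}. We use the following form of \cite[Theorem G]{CSY21}.

\begin{theorem}[Carmeli--Schlank--Yanovski]\label{thm:CSY}
A presentable stable category with $L_h^f$-local mapping spectra is $1$-semiadditive if and only if it is a product $\sG_0\times\dots\times\sG_h$ in which each $\sG_k$ is $T(k)$-local.
\end{theorem}

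\begin{lemma}\label{lem:heights}
Let $\sA$ and $\sB$ be presentable stable categories which are $T(n)$-local and $T(m)$-local respectively, with $m\ne n$. Every exact functor $\ell\colon\sA\to\sB$ that preserves $C_p$-homotopy orbits is zero.
\end{lemma}

\begin{proof}
Fix $X\in\sA$. Choose an uncountable regular cardinal $\kappa$ such that $\sA$ is $\kappa$-compactly generated and $X$ is $\kappa$-compact. Replace $\ell$ by the left Kan extension of its restriction to the $\kappa$-compact objects. This does not change $\ell X$. The new functor is exact and accessible. It still preserves $C_p$-homotopy orbits, because every $C_p$-object is a $\kappa$-filtered colimit of $C_p$-objects with $\kappa$-compact underlying object.

Exact functors are compatible with norm maps \cite[\S3.2]{CSY22}, and the norm maps in $\sA$ and $\sB$ are invertible by Theorem~\ref{thm:CSY}. So $\ell$ also preserves $C_p$-homotopy fixed points.

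Let $\sG$ be the category of triples $(A\in\sA,\,B\in\sB,\,B\to\ell A)$. It is stable and accessible, and it has colimits computed componentwise, so it is presentable. Its mapping spectra are the pullbacks
\begin{equation}\label{eq:comma}
\map(A,A')\times_{\map(B,\ell A')}\map(B,B'),
\end{equation}
which are $L_h^f$-local for $h=\max(m,n)$. The projections to $\sA$ and $\sB$ are jointly conservative and preserve both $C_p$-homotopy orbits and fixed points. Hence the Tate construction vanishes on $\sG$, and $\sG\simeq\sG_0\times\dots\times\sG_h$ by Theorem~\ref{thm:CSY}.

The object $(X,0)$ has a $T(n)$-local endomorphism spectrum. The endomorphism spectrum of its component in $\sG_k$ is a retract of this, so it is both $T(n)$-local and $T(k)$-local. Thus $(X,0)\in\sG_n$. Similarly $(0,\ell X)\in\sG_m$. So the mapping spectrum from $(0,\ell X)$ to $(X,0)$ vanishes. By \eqref{eq:comma} it is $\Omega\map(\ell X,\ell X)$, and therefore $\ell X=0$.
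\end{proof}

\begin{theorem}\label{thm:bounded}
Let $\ell\colon\sA\to\sB$ be an exact functor between presentable stable categories, and suppose that the mapping spectra of $\sA$ are $L_h^f$-local. Then $\ell$ preserves linearizations if and only if it preserves $C_p$-homotopy orbits and countable sums of rational objects.
\end{theorem}

\begin{proof}
The rational objects form a $\ZZ$-linear subcategory closed under colimits. So the conditions are necessary by Lemma~\ref{lem:tests}. Assume that they hold.

Let $\sA_n\subseteq\sA$ be the full subcategory of objects $X$ with $X\simeq L_n^f\Sph\otimes X$ and $L_{n-1}^f\Sph\otimes X=0$. It is presentable, stable and closed under colimits. It is $T(n)$-local, since its objects are annihilated by tensoring with any $T(n)$-acyclic spectrum. Define $\sB_n\subseteq\sB$ in the same way.

Let $H\colon\sF\to\sA$ be reduced with $P_1H=0$. By Remark~\ref{rem:exact}, we must show that $P_1(\ell H)=0$. The functor $H\simeq L_h^f\Sph\otimes H$ has a finite filtration with quotients $M_n^f\Sph\otimes H$ for $0\le n\le h$. These again have vanishing linearization, so we may assume that $H$ lands in $\sA_n$. If $n=0$ we are done, because $\ell$ preserves countable colimits of rational objects.

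Suppose that $n\ge1$. We claim that $\ell(\sA_n)\subseteq\sB_n$. For $X\in\sA_n$ and $Y\in\sB$, the spectrum $\map(\ell X,Y)$ is a module over the $L_n^f$-local ring $\map(X,X)$. It is therefore $L_n^f$-local, and so $\ell X\simeq L_n^f\Sph\otimes\ell X$. For $m<n$, the functor
\[
M_m^f\Sph\otimes\ell(-)\colon\sA_n\longrightarrow\sB_m
\]
is exact and preserves $C_p$-homotopy orbits. It vanishes by Lemma~\ref{lem:heights}. Hence $L_{n-1}^f\Sph\otimes\ell X=0$, which proves the claim.

Now $\ell\colon\sA_n\to\sB_n$ is an exact functor between $T(n)$-local categories. It preserves linearizations by Corollary~\ref{cor:periodic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(2)]
Combine Proposition~\ref{prop:stablecriterion} and Theorem~\ref{thm:bounded}.
\end{proof}

\begin{example}\label{ex:spectra}
For $n\geq1$, consider the exact endofunctor of $\Sp$ given by the composite
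\[
\Sp\xrightarrow{L_{T(n)}}\Sp_{T(n)}\xrightarrow{\prod_\NN}\Sp_{T(n)}\xrightarrow{M_n^f\Sph\otimes-}\Sp .
\]
The outer two functors preserve colimits, and the middle one is tame by Corollary~\ref{cor:periodic}. So the composite satisfies the chain rule with every inner functor. It does not preserve countable sums, since on $K(n)$-modules it is $X\mapsto\prod_\NN X$.
\end{example}

\subsection{Localizations of spectra}

By \cite[Theorem B]{CSY22}, for a non-zero $p$-local homotopy ring spectrum $R$, the category $\Sp_R$ is $1$-semiadditive if and only if $\Sp_{K(n)}\subseteq\Sp_R\subseteq\Sp_{T(n)}$ for some $n\geq0$.

\begin{proof}[Proof of Theorem~\ref{thm:localizations}]
The ``if'' direction is Corollary~\ref{cor:periodic}. For the converse, we only use that the endofunctor $X\mapsto\prod_\NN X$ of $\Sp_R$ is tame. By Lemma~\ref{lem:tests}(1), it preserves $C_p$-homotopy orbits.

Let $Y_0,Y_1,\dots$ be $C_p$-objects of $\Sp_R$ and put $Y=\bigoplus_iY_i$. The comparison map
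\[
\Bigl(\prod_iY_i\Bigr)_{hC_p}\longrightarrow\prod_i(Y_i)_{hC_p}
\]
is a retract of the comparison map for the constant family $Y$, so it is an equivalence. Thus the exact functor $(-)_{hC_p}$ preserves countable products, and hence totalizations. The same is then true of $(-)^{tC_p}$.

Every $C_p$-object is a totalization of coinduced objects, on which the Tate construction vanishes. So $\Sp_R$ is $1$-semiadditive, and $\Sp_{K(n)}\subseteq\Sp_R\subseteq\Sp_{T(n)}$ for some $n\ge0$. If $n=0$, then $\Sp_R$ is the category of rational spectra. There $\prod_\NN$ does not preserve countable sums, which contradicts Lemma~\ref{lem:tests}(2). Hence $n\geq1$.
\end{proof}

\end{document}
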